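\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}

\title{\Large\bf The SYM-HILB correspondence for toric surfaces\\ by \'etale base change}
\author{Claude}
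\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheong proved that, for a smooth toric surface $S$, the extended 3-point functions of $[\Sym^n(S)]$ agree with the extremal 3-point functions of $\Hilb^n(S)$ under $q=-e^{iu}$. We give a short proof. Both theories commute with \'etale base change on the variety $\Sym^n(S)$, so $S$ may be replaced by the disjoint union of the affine charts at its fixed points. The reduction to the affine plane then needs no virtual localization, no description of torus-fixed curves and no symmetric functions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
For a smooth complex surface $S$, the variety $\Sym^n(S)=S^n/\fS_n$ has two natural smooth models, the quotient stack and the Hilbert scheme of points:
$$
[\Sym^n(S)]\longrightarrow \Sym^n(S)\stackrel{\rho}{\longleftarrow}\Hilb^n(S).
$$
The Hilbert--Chow morphism $\rho$ is a crepant resolution. Ruan's Cohomological Crepant Resolution Conjecture \cite{R} predicts that the Chen--Ruan ring of the first model is the cohomology ring of the second, once the cup product is corrected by the rational curves that $\rho$ contracts.

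For projective surfaces with trivial canonical class, the prediction follows from work of Lehn--Sorger \cite{LS}, Fantechi--G\"ottsche \cite{FG} and Uribe \cite{U}. For $S=\bC^2$, Bryan and Graber \cite{BG} used the calculation of Okounkov and Pandharipande \cite{OP} to prove an equivariant version in which the quantum parameter stays free. Cheong \cite{Ch} extended this version to all toric surfaces. In the statement, cohomology is equivariant for $\bT=(\bC^\times)^2$ and, as in \cite[Sect.~3.1]{Ch}, scalars are extended to $K=\bQ(i,t_1,t_2)$.

\begin{thm}[Cheong]\label{main}
Let $S$ be a smooth toric surface and $n\geq1$. There is an isometric isomorphism $L$ from the equivariant Chen--Ruan cohomology of $[\Sym^n(S)]$ to the equivariant cohomology of $\Hilb^n(S)$ with the following property. For all classes $\al_1,\al_2,\al_3$,
\begin{equation}\label{identity}
\langle\al_1,\al_2,\al_3\rangle^{[\Sym^n(S)]}(u)
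=\langle L\al_1,L\al_2,L\al_3\rangle^{\Hilb^n(S)}(q),
\qquad q=-e^{iu},
\end{equation}
where the right side is a rational function of $q$ with no pole at $-1$.
\end{thm}

\begin{cor}[Cheong]\label{rings}
The map $L$ carries the Chen--Ruan product to the quantum corrected product. The extended 3-point functions also determine the cup product of $\Hilb^n(S)$.
\end{cor}

Li and Qin \cite{LQ} used the toric case to prove Ruan's conjecture for simply connected projective surfaces. Nesterov \cite{Ne} has since treated all projective surfaces in all genera, reducing to the plane by wall-crossing to Fulton--MacPherson spaces.

The proof in \cite{Ch} applies virtual localization to the two moduli spaces separately. On the orbifold side it sorts the torus-fixed admissible covers. On the Hilbert scheme side it expands Nakajima classes in the fixed-point basis through Jack functions and proves a vanishing statement. It then matches the fixed stable maps with those of a product of Hilbert schemes, and compares the virtual normal bundles on each component of the curve.

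We replace this analysis by one observation, which applies to both sides at once. Every curve being counted lies over a single point of $\Sym^n(S)$. We can therefore push forward to $\Sym^n(S)$ first and localize there, where the fixed points are finite in number. The pushforward commutes with \'etale base change. It follows that neither theory distinguishes $S$ from the disjoint union of the charts at its fixed points, and for that surface both models are disjoint unions of products.

Apart from foundational material, we quote the same two theorems as Cheong: the case of the plane (Theorem~\ref{plane}) and Behrend's product formula \cite{Beh}. No result proved in \cite{Ch} is used. The plan of factoring over the fixed points and the formula for $L$ are Cheong's, and the splitting map of Sect.~\ref{s:product} appears on fixed loci in \cite[Sect.~1.4]{Ch}. The local nature of contracted curves in the classical topology has been used by Edidin--Li--Qin \cite{ELQ}, Okounkov--Pandharipande \cite{OP}, Li--Li \cite{LL} and Li--Qin \cite{LQ}. Our contribution is the use of this locality, in equivariant \'etale form, in place of localization on the moduli spaces.

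\subsection{Outline}
Sect.~\ref{s:three} puts the two theories in a common notation and replaces $S$ by a union of planes. Sect.~\ref{s:product} factors the 3-point functions of that union. Theorem~\ref{main} and the explicit form of $L$ are deduced in Sect.~\ref{s:corr}.

\subsection{Setting}
Let $x_1,\dots,x_s$ be the $\bT$-fixed points of the smooth toric surface $S$. We assume $s\geq1$, since otherwise both spaces in Theorem~\ref{main} are zero. The invariant affine chart $U_k$ centered at $x_k$ is the standard plane $\bC^2$, up to an automorphism of $\bT$. Put
$$
U=U_1\sqcup\dots\sqcup U_s,\qquad \phi\colon U\to S,
$$
where $\phi$ is the inclusion on each $U_k$. This map is equivariant, \'etale and bijective on fixed points. It need not be surjective.

\paragraph{Notation.}
\begin{enumerate}
\item For a $\bT$-variety $Y$, we write $H^*(Y)$ and $H_*(Y)$ for equivariant cohomology and equivariant Borel--Moore homology, tensored with $K$ over $\bQ[t_1,t_2]$.
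\item Suppose that $Y^\bT$ is finite. The classical localization theorem (see \cite{Bri}) says that restriction identifies $H^*(Y)$ with the $K$-valued functions on $Y^\bT$, and that the classes $[y]$, $y\in Y^\bT$, form a basis of $H_*(Y)$. Here $Y$ may be singular and noncompact.
\item In that situation, $\int_Y\colon H_*(Y)\to K$ is the linear map sending every $[y]$ to $1$. It is multiplicative on exterior products.
\end{enumerate}

\section{Three-point functions}\label{s:three}

\subsection{Some definitions}
Let $\cX=\cX_n(S)$ stand for either $[\Sym^n(S)]$ or $\Hilb^n(S)$. It is proper over $B=\Sym^n(S)$, and it is a point if $n=0$. Let $I\cX$ be the coarse space of its inertia stack, and set
$$
A(\cX)=H^*(I\cX).
$$
For the Hilbert scheme, $I\cX=\cX$. For the stack, $I\cX=\coprod_{[g]}(S^n)^g/C(g)$, where $[g]$ runs over the conjugacy classes of $\fS_n$ and $C(g)$ is the centralizer; thus $A(\cX)$ is the Chen--Ruan cohomology. The fixed points of $B$ are the cycles $\sum n_k[x_k]$. Those of $I\cX$ are also finite in number, being given by monomial ideals in the Hilbert scheme case.

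For $d\geq0$ we define a moduli stack $M_d(\cX)$.
\begin{enumerate}
\item[(a)] For $[\Sym^n(S)]$, it parametrizes twisted stable maps \cite{AGV} of genus zero and degree zero, with three ordered markings and $d$ further unordered markings. The monodromy at each unordered marking is a transposition. Leaving these markings unordered, as in \cite{BG}, accounts for the factor $1/d!$ in \cite{Ch}.
\item[(b)] For $\Hilb^n(S)$, it parametrizes 3-pointed stable maps of genus zero which are contracted by $\rho$ and have degree $d$ against the $\rho$-ample bundle $\det\cO^{[n]}$. Here $\cO^{[n]}$ has fiber $H^0(\cO_\xi)$ at a subscheme $\xi$. For connected $S$, these are the maps whose class is $d$ times the primitive contracted class.
\end{enumerate}
In both cases the curves map to fibers of $\cX\to B$. Hence there is a morphism $p\colon M_d(\cX)\to B$, which is proper by \cite[Theorem 1.4.1]{AV} applied over the base $B$. The ordered markings give maps $\ev_j\colon M_d(\cX)\to I\cX$. For $\al_j\in A(\cX)$, put
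\begin{equation}\label{def}
\langle\al_1,\al_2,\al_3\rangle^{\cX}(z)=\sum_{d\geq0}z^d\int_B
p_*\Big(\prod_{j=1}^3\ev_j^*\al_j\cap[M_d(\cX)]^{\vir}\Big).
\end{equation}
With $z=u$ in case (a) and $z=q$ in case (b), these are the extended and the extremal 3-point functions of \cite{Ch}. Indeed, if the $\al_j$ are classes of fixed points, the class under $p_*$ is supported on a fiber of $p$. This fiber is proper, and the coefficient of $z^d$ is the usual equivariant integral over it. The definition in \cite{Ch} is the linear extension of these integrals.

By the fundamental class axiom, $\langle\al_1,\al_2,1\rangle^\cX(z)$ is constant and equals the (orbifold) Poincar\'e pairing of $\al_1$ and $\al_2$. All of these definitions apply to the disconnected surface $U$ as well.

\subsection{\'Etale base change}
Let $\psi\colon W\to B$ be an equivariant \'etale morphism of varieties which is bijective on fixed points, and let $\cY=\cX\times_BW$. Define $A(\cY)$, $M_d(\cY)$ and the 3-point functions of $\cY$ as above, using curves in the fibers of $\cY\to W$. Transpositions and degrees are read off in $\cX$.

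\begin{lem}\label{basechange}
Pullback is an isomorphism $A(\cX)\to A(\cY)$ which preserves 3-point functions.
\end{lem}

\begin{proof}
Since $\bT$ is connected, the finite fiber of $\psi$ over a point $b\in B^\bT$ consists of fixed points. It is therefore a single reduced point $w$. Thus $\psi^*[b]=[w]$, and
\begin{equation}\label{int}
\int_W\psi^*\gamma=\int_B\gamma\qquad\text{for all }\gamma\in H_*(B).
\end{equation}
It also follows that $I\cY=I\cX\times_BW\to I\cX$ is bijective on fixed points. Hence $A(\cX)\to A(\cY)$ is an isomorphism.

A family of curves in the fibers of $\cY\to W$ is a family of curves in the fibers of $\cX\to B$ together with a lift of its base to $W$. In other words,
$$
M_d(\cY)=M_d(\cX)\times_BW,
$$
compatibly with evaluation maps. The virtual class is defined by the obstruction theory $(R\pi_*f^*T_\cX)^\vee$ relative to the stack of prestable (twisted) curves, where $\pi$ and $f$ are the universal curve and map. As $\cY\to\cX$ is \'etale, this pulls back to the obstruction theory of $M_d(\cY)$. The construction of the virtual class is \'etale local \cite{BF}, so $[M_d(\cX)]^\vir$ pulls back to $[M_d(\cY)]^\vir$.

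Proper pushforward commutes with \'etale base change. The class integrated over $W$ in \eqref{def} is therefore the pullback of the class integrated over $B$, and \eqref{int} finishes the proof.
\end{proof}

\begin{prop}\label{charts}
The bijection of fixed points induced by $\phi$ gives an isomorphism $A(\cX_n(S))\cong A(\cX_n(U))$ which preserves the unit and the 3-point functions.
\end{prop}

\begin{proof}
Let $W\subset\Sym^n(U)$ be the set of cycles on whose support $\phi$ is injective. It is invariant and contains all the fixed points. It is open because, for $k\neq l$, the pairs in $U_k\times U_l$ with equal images in $S$ form a closed set. Since $\phi$ is \'etale, it embeds in $S$ every subscheme whose cycle lies in $W$. So in both cases $\phi$ induces a commutative square
$$
\begin{CD}
\cX_n(U)|_W @>>> \cX_n(S)\\
@VVV @VVV\\
W @>\psi>> \Sym^n(S).
\end{CD}
$$
The top arrow respects transpositions in case (a) and the bundle $\cO^{[n]}$ in case (b).

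The support of any $w\in W$ has a classical neighborhood $\Omega$ which $\phi$ maps isomorphically onto an open subset of $S$. Then $\phi$ identifies the spaces of cycles, of $n$-tuples and of finite subschemes of $\Omega$ with those of $\phi(\Omega)$. Hence $\psi$ is \'etale and the square is Cartesian. Both $\psi$ and the inclusion $W\subset\Sym^n(U)$ are bijective on fixed points, and we apply Lemma~\ref{basechange} to each of them.
\end{proof}

Counting the points on each plane gives
\begin{equation}\label{components}
\cX_n(U)=\coprod_{n_1+\dots+n_s=n}\ \prod_{k=1}^s\cX_{n_k}(U_k).
\end{equation}
Proposition~\ref{charts} thus provides an identification
\begin{equation}\label{decomp}
A(\cX_n(S))=\bigoplus_{n_1+\dots+n_s=n}\ \bigotimes_{k=1}^sA(\cX_{n_k}(U_k)).
\end{equation}

\subsection{Orbifold classes and Nakajima classes}\label{s:classes}
Let $\la=(\la_1,\dots,\la_\ell)$ be a partition of $n$. We recall a linear map $\theta_\la\colon H^*(S^\ell)\to A(\cX_n(S))$ in each case.

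For the stack, choose $g\in\fS_n$ with cycles of lengths $\la_1,\dots,\la_\ell$, so that $(S^n)^g=S^\ell$. For the Hilbert scheme, let $\fp_{-r}$ be the creation operators \cite{Na}. Put
$$
\theta^{\Sym}_\la(\eta)=\sum_{c\in C(g)}c^*\eta,\qquad
\theta^{\Hilb}_\la(\eta_1\otimes\dots\otimes\eta_\ell)=\fp_{-\la_1}(\eta_1)\cdots\fp_{-\la_\ell}(\eta_\ell)|0\rangle .
$$
The classes written $\la(\vec\eta)$ and $\mathfrak a_\la(\vec\eta)$ in \cite{Ch} are obtained by dividing these two by the same integer, $|\mathrm{Aut}(\la(\vec\eta))|\prod_j\la_j$.

It is standard (cf.\ \cite[Sect.~2.4]{dCM}) that $\theta^{\Hilb}_\la$ is the action of the reduced correspondence
$$
\Gamma_\la=\Big\{(y,\xi)\in S^\ell\times\Hilb^n(S):\ \rho(\xi)=\sum_j\la_j[y_j]\Big\}.
$$
Indeed, $\Gamma_\la$ is irreducible of dimension $n+\ell$. The composite of the creation correspondences is a cycle of that dimension on $\Gamma_\la$, and it has multiplicity one where the $y_j$ are distinct.

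The next lemma is needed only for the explicit form of $L$. Let $y\in S^\ell$ be a fixed point. Write $\la^k$ and $y^k$ for the subsequences of $\la$ and $y$ indexed by those $j$ with $y_j=x_k$.

\begin{lem}\label{classes}
Under \eqref{decomp}, we have $\theta_\la([y])=\bigotimes_k\theta_{\la^k}([y^k])$ in both cases.
\end{lem}

\begin{proof}
We compare values at fixed points. For the stack, both sides vanish except at the image of $y$. There the left side equals the Euler class of $T_yS^\ell$ times the order of the stabilizer of $y$ in $C(g)$. This stabilizer is the product of the centralizers of permutations of types $\la^1,\dots,\la^s$, so both factors split over $k$ as required.

For the Hilbert scheme, both sides vanish at $\xi$ unless $\rho(\xi)=\sum_j\la_j[y_j]$. At such a point the left side is the restriction of $[\Gamma_\la]$ to $(y,\xi)$. We may compute it after \'etale pullback to $U^\ell\times\Hilb^n(U)|_W$, and only the components through $(y,\xi)$ contribute. Near this point the equation defining $\Gamma_\la$ splits into one equation on each $U_k$. So the pullback agrees there with $\prod_k\Gamma_{\la^k}$.
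\end{proof}

\section{The product formula}\label{s:product}
Fix a component $\cZ=\prod_k\cZ_k$ of \eqref{components}, where $\cZ_k=\cX_{n_k}(U_k)$. A transposition in $\prod_k\fS_{n_k}$ belongs to exactly one factor, and $\det\cO^{[n]}$ is the exterior product of the bundles $\det\cO^{[n_k]}$. In both cases, then, $M_d(\cZ)$ is a disjoint union of stacks $M_{\mathbf d}$, indexed by the tuples $\mathbf d=(d_1,\dots,d_s)$ with sum $d$.

Project a map to $\cZ_k$, forget the unordered markings that belong to the other factors (they are now untwisted), and stabilize \cite[Sect.~9]{AV}. This defines
$$
h\colon M_{\mathbf d}\to\prod_kM_{d_k}(\cZ_k).
$$
The morphism $h$ commutes with the maps $\ev_j$ and $p$. In particular it is proper.

\begin{prop}\label{product}
We have
\begin{equation}\label{virtual}
h_*[M_{\mathbf d}]^\vir=[M_{d_1}(\cZ_1)]^\vir\times\dots\times[M_{d_s}(\cZ_s)]^\vir.
\end{equation}
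Consequently, if $\al_j=\bigotimes_k\al_{jk}$ with $\al_{jk}\in A(\cZ_k)$, then
$$
\langle\al_1,\al_2,\al_3\rangle^{\cZ}(z)=\prod_k\langle\al_{1k},\al_{2k},\al_{3k}\rangle^{\cZ_k}(z).
$$
\end{prop}

The second formula follows from the first by the projection formula and summation over $\mathbf d$. We verify \eqref{virtual} in the two cases.

\subsection{Symmetric product stack}
Andreini, Jiang and Tseng \cite{AJT} prove a product formula for proper stacks. For linear quotients a direct argument suffices. Write $\cZ_k=[V_k/G_k]$, where $V_k=U_k^{n_k}$ and $G_k=\fS_{n_k}$. Then $\cZ=[V/G]$, with $V=\bigoplus V_k$ and $G=\prod G_k$.

A twisted stable map $f\colon\cC\to[V/G]$ consists of a twisted $G$-cover $P\to\cC$ and a vector in $(H^0(P,\cO)\otimes V)^G$. The curves $P$ are nodal. The stack of twisted covers is smooth, it is \'etale over the stack of twisted curves, and smooth curves are dense in it \cite[Sects.~2 and 3]{ACV}. So $M_{\mathbf d}$ is a vector bundle over a smooth stack of covers, and its virtual class is the Euler class of the obstruction bundle \cite{BF}. This bundle has fiber
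$$
H^1(\cC,f^*T_\cZ)=(H^1(P,\cO)\otimes V)^G .
$$
The same description holds for each $M_{d_k}(\cZ_k)$. By the projection formula, \eqref{virtual} follows from two facts.

\smallskip
\emph{The map $h$ is birational.} On a smooth curve, place the ordered markings at $0,1,\infty$. A $G$-torsor on a punctured line, with an equivariant locally constant map to $V$, is the same as a tuple of $G_k$-torsors with such maps to the $V_k$. Thus $h$ identifies the locus of smooth curves in $M_{\mathbf d}$ with the locus in the target where all $s$ curves are smooth and their sets of unordered markings are disjoint in $\bP^1$. Both loci are open and dense.

\smallskip
\emph{The obstruction bundle is pulled back by $h$.} Let $P_k'$ be the quotient of $P$ by $\prod_{l\neq k}G_l$. Then
$$
(H^1(P,\cO)\otimes V)^G=\bigoplus_k\,(H^1(P'_k,\cO)\otimes V_k)^{G_k}.
$$
Let $P_k$ be the cover belonging to the $k$-th stabilized map. A connected subcurve of $\cC$ contracted by this stabilization is a tree of rational curves, with at most two attaching points and retained markings in total. The $G_k$-monodromy at its other markings is trivial, so its preimage in $P_k'$ is a disjoint union of trees of rational curves. The map $P_k'\to P_k$ contracts only such trees. Hence the pullback $H^1(P_k,\cO)\to H^1(P'_k,\cO)$, which is defined in families, is an isomorphism. \qed

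\subsection{Hilbert scheme of points}
Since $\overline M_{0,3}$ is a point, Behrend's product formula \cite[Theorem 1]{Beh} gives
$$
h_*\Big[\overline M_{0,3}\Big(\prod_kY_k,(\beta_1,\dots,\beta_s)\Big)\Big]^\vir=\prod_k\,[\overline M_{0,3}(Y_k,\beta_k)]^\vir
$$
for smooth projective varieties $Y_k$ with $H^1(Y_k,\bQ)=0$ and curve classes $\beta_k$. The identity \eqref{virtual} is its equivariant form on an open set, and the usual approximation argument derives it.

Compactify $U_k$ equivariantly to $\overline U_k=\bP^2$. Take
$$
Y_k=\Hilb^{n_k}(\overline U_k)\times_\bT(\bC^{N+1}\setminus0)^2,
$$
a bundle over $(\bP^N)^2$, and let $\beta_k$ be the contracted class of degree $d_k$ in a fiber. In genus zero the base contributes no obstructions. So the moduli stack of $Y_k$ and its virtual class arise from those of the fiber by the same mixing construction, and likewise for $\prod_kY_k$. For large $N$, Behrend's identity is therefore the $\bT^s$-equivariant identity for $\prod_k\Hilb^{n_k}(\overline U_k)$. Restricting to the diagonal torus and to the part over the open set $\prod_k\Sym^{n_k}(U_k)$ gives \eqref{virtual}. \qed

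\section{SYM-HILB correspondence}\label{s:corr}

\subsection{Proof of the main theorem}
We use the case of the plane in the following form. The power of $i$ is the one in \cite[Theorem 4]{PT}, which corrects the prefactor in \cite{BG}.

\begin{thm}[{\cite{OP}, \cite[Theorem 3.11]{BG}}]\label{plane}
The extremal 3-point functions of $\Hilb^n(\bC^2)$ are rational in $q$, with no pole at $-1$. The rule
$$
\theta_\la^{\Sym}(1)\longmapsto(-i)^{n-\ell}\,\theta^{\Hilb}_\la(1),
$$
where $\la$ runs over the partitions of $n$ and $\ell$ is the length of $\la$, defines an isomorphism $A([\Sym^n(\bC^2)])\to A(\Hilb^n(\bC^2))$ which satisfies \eqref{identity}.
\end{thm}

This isomorphism preserves the unit, which is $\theta_{(1^n)}(1)/n!$ on both sides. We write $L_{k,m}$ for it in the case of $m$ points on $U_k$, and let $L_{k,0}$ be the identity of $K$.

\begin{proof}[Proof of Theorem~\ref{main}]
Using \eqref{decomp} on both sides, define
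$$
L=\bigoplus_{n_1+\dots+n_s=n}L_{1,n_1}\otimes\dots\otimes L_{s,n_s}.
$$
This is an isomorphism, and $L(1)=1$. By linearity it suffices to check \eqref{identity} when each $\al_j$ is a pure tensor in one summand. By Proposition~\ref{charts} we may compute both sides on $U$.

If the three summands are not all the same, both sides vanish, because a connected curve lies in one component of \eqref{components}. If they are the same, Proposition~\ref{product} writes each side as a product of $s$ functions for planes. The corresponding factors agree by Theorem~\ref{plane}, and they are rational in $q$ with no pole at $-1$. This proves \eqref{identity}. Taking $\al_3=1$ shows that $L$ is an isometry.
\end{proof}

The map just constructed satisfies
\begin{equation}\label{explicit}
L\big(\theta_\la^{\Sym}(\eta)\big)=(-i)^{n-\ell}\,\theta_\la^{\Hilb}(\eta)\qquad\text{for all }\eta\in H^*(S^\ell).
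\end{equation}
For a plane this is the definition, since every $\eta$ is a scalar multiple of $1$. For $S$, Lemma~\ref{classes} then gives \eqref{explicit} on the classes $[y]$ of fixed points, and these span $H^*(S^\ell)$. So $L$ is exactly the degree-preserving correspondence of \cite[Sect.~3.1]{Ch}.

\subsection{The ring structures}
\begin{proof}[Proof of Corollary~\ref{rings}]
Each product in question is dual, under the nondegenerate Poincar\'e pairing, to a value of a 3-point function. The Chen--Ruan product corresponds to $u=0$ and the quantum corrected product to $q=-1$, so \eqref{identity} shows that the isometry $L$ matches them. The cup product corresponds to $q=0$. By \eqref{identity}, it is found by writing the extended 3-point functions as rational functions of $e^{iu}$ and setting that variable to zero.
\end{proof}

\end{document}
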